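\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\centering\normalsize\normalfont\scshape}{\thesection.}{0.5em}{}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries\large A SHORT PROOF OF THE PHASE TRANSITION IN THE\\
DENSITY OF STATES OF QUANTUM SPIN GLASSES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
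\maketitle

\begin{abstract}\noindent
Erd\H{o}s and Schr\"oder showed that the density of states of the quantum
$p$-spin glass on $n$ qubits passes from the normal law, through the
$q$-Gaussian laws, to the semicircle law as $p$ crosses the scale $\sqrt n$.
We derive all three regimes from one elementary variance bound, valid for every
$1\le p\le n$. It allows us to delete the pairs in Wick's formula one at a time,
with an error of at most $8/\sqrt n$ per crossing. The size of $p$ matters only
for the limit of a single explicit number. The same deletion argument gives the
central limit theorem on graphs and hypergraphs of small degree. The couplings
are only required to satisfy Lindeberg's condition.

\medskip
\noindent\emph{Keywords.} Quantum spin glass, $q$-Gaussian law, Pauli strings

\smallskip
\noindent\textbf{AMS Subject Classification.} 60B20, 82D30
\end{abstract}

\section{Introduction}

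The Hamiltonian of a quantum spin glass is a random linear combination of
operators, any two of which commute or anticommute. If nearly all pairs commute,
one expects normally distributed energy levels. Keating, Linden and Wells
\cite{KLW} proved this for spin chains and related geometries, and Erd\H{o}s and
Schr\"oder \cite{ES} for all hypergraphs in which each hyperedge meets a
vanishing fraction of the hyperedges. The main theorem of \cite{ES} describes
how this picture breaks down in the $p$-spin model. The limiting density of
states is normal for $p\ll\sqrt n$, semicircular for $p\gg\sqrt n$, and
$q$-Gaussian in between.

The moments of the Hamiltonian are sums over pairings, and the difficulty is to
show that the crossings of a pairing contribute asymptotically independent
signs. In \cite{ES} each regime has its own argument for this. Below the
threshold one counts disjoint hyperedges. At the threshold one uses a joint
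Poisson approximation for the overlaps of several hyperedges and discards triple
overlaps. Above it one extracts cancellations, site by site, from a large
overlap. The chord diagram calculus of Berkooz, Narayan and Sim\'on \cite{BNS}
relies on the same Poisson approximation. The proof of Feng, Tian and Wei
\cite{FTW} for the Sachdev--Ye--Kitaev (SYK) model also has three cases; in the
last one they bound a conditional average of commutation signs.

Our proof has one case, and it never considers the joint law of several
overlaps. Averaging over one pair of a pairing produces a scalar $\phi(W)$,
where $W$ is the product of the operators that the pair encloses. In Section
\ref{sec:moments} we show that it suffices to know one thing about $\phi$:
appending a random factor to $W$ approximately multiplies $\phi(W)$ by a
constant $q$. In Section \ref{sec:hyper} we verify this. For the $p$-spin model
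it holds exactly in the mean. The fluctuation is small because $\phi(W)$ varies
slowly with the number of sites on which $W$ acts, and that number is
concentrated. This estimate, Lemma \ref{lem:key}, is the contribution of the
present note; we have not found it in the literature.

The surrounding ideas are known. That mixing commutation and anticommutation
leads to $q$-Gaussian laws goes back to Speicher \cite{Sp}. Our hypothesis on
$\phi$ is a quasirandomness condition in the spirit of \cite{CGW}, and
$q$-Gaussian limits are obtained from quasirandom commutation graphs, for other
models, in \cite{COY,BKNPW}. Replacing each crossing by the exact mean sign at
finite $n$ is the $Q$-Hermite approximation of Garc\'ia-Garc\'ia and
Verbaarschot \cite{GV} for the SYK model. Basu, Kothari and Midha \cite{BKM}
bound operator norms for $p$ up to order $\sqrt n$ through the spectrum of the
matrix of commutation signs. We need neither graph limits nor that spectrum.
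Finally, we pass to Gaussian couplings by Lindeberg's replacement method, applied
to random matrices in \cite{Ch} and to sums of Pauli strings in \cite{CDBBT}. This
takes the place of truncation and of counting repeated indices. Beyond textbook
probability, we quote only the classical formula for the moments of the limiting
density, which \cite{ES} quotes as well.

\section{Model and main results}

Let $\Gamma_n$ be a hypergraph on $\{1,\dots,n\}$, that is, a non-empty family of
non-empty subsets. Write $\sigma^{(1)},\sigma^{(2)},\sigma^{(3)}$ for the Pauli
matrices, $\sigma^{(0)}$ for the $2\times2$ identity, and $\sigma_i^{(a)}$ for
$\sigma^{(a)}$ acting on the $i$-th factor of $(\mathbb C^2)^{\otimes n}$. Let
$I_n$ be the set of pairs $J=(\mathbf a,e)$ with $e\in\Gamma_n$ and
$\mathbf a\in\{1,2,3\}^e$. The Hamiltonian is
\begin{equation}\label{eq:H}
H_n:=\sum_{J\in I_n}c_J\alpha_J\sigma_J,\qquad
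\sigma_J:=\prod_{i\in e}\sigma_i^{(a_i)},\qquad
c_J:=\bigl(3^{|e|}|\Gamma_n|\bigr)^{-1/2},
\end{equation}
so that $\sum_Jc_J^2=1$. With $\tau:=2^{-n}\Tr$, the expected density of states
$\mu_n$ is defined by $\int h\,d\mu_n=\E\tau(h(H_n))$.

Throughout, the couplings $\alpha_J$ are independent real random variables of
mean $0$ and variance $1$. Their laws may depend on $J$ and $n$, subject to
Lindeberg's condition
\begin{equation}\label{eq:L}
L_n(\eta):=\sum_{J\in I_n}c_J^2\,\E\bigl[\alpha_J^2\one_{|c_J\alpha_J|>\eta}\bigr]
\longrightarrow0\qquad\text{for every }\eta>0.
\end{equation}
In both theorems below $\max_Jc_J\to0$. Hence \eqref{eq:L} holds whenever the
$\alpha_J^2$ are uniformly integrable, and in particular whenever the couplings
have one fixed law.

\begin{theorem}[Erd\H{o}s--Schr\"oder]\label{thm:clt}
Suppose that every hyperedge of $\Gamma_n$ meets at most $D_n$ hyperedges, itself
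included, and that $D_n/|\Gamma_n|\to0$. Then $\mu_n$ converges weakly to the
standard normal law.
\end{theorem}

For a graph one may take $D_n$ to be twice the maximal vertex degree, so this
covers both the graph and the hypergraph theorem of \cite{ES}.

The \emph{$p$-spin glass} is the model in which $\Gamma_n$ consists of all sets
of size $p$. For $0<q<1$ let $\gamma_q$ be the $q$-Gaussian law, with density
\[
v(x|q):=\frac{\sqrt{1-q}}{\pi\sqrt{1-(1-q)x^2/4}}
\prod_{k=0}^\infty\left[\frac{1-q^{2k+2}}{1-q^{2k+1}}
\left(1-\frac{x^2(1-q)q^k}{(1+q^k)^2}\right)\right]
\]
on $|x|<2/\sqrt{1-q}$. Let $\gamma_1$ be the standard normal law, and let
$\gamma_0$ be the semicircle law, with density $\frac1{2\pi}\sqrt{4-x^2}$ on
$[-2,2]$.

\begin{theorem}[Erd\H{o}s--Schr\"oder]\label{thm:main}
Let $1\le p_n\le n$. For the $p_n$-spin glass, $\mu_n$ converges weakly to
\begin{enumerate}[(i)]
\item the standard normal law if $p_n^2/n\to0$,
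\item the semicircle law if $p_n^2/n\to\infty$,
\item the law $\gamma_q$ with $q=e^{-4\lambda/3}$ if $p_n^2/n\to\lambda\in(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{remark}
These statements correct the wording of the July 2014 preprint of \cite{ES} in
two places.

(a) There the couplings are assumed to be \emph{tight}. In the usual sense of the
word this follows from unit variance, and it is not sufficient. Indeed, choose
$\theta_J\in(0,1]$ summable over the countable set $\bigcup_nI_n$. Let
$\alpha_J=\pm\theta_J^{-1/2}$ with probability $\theta_J/2$ each, and $\alpha_J=0$
otherwise. Almost surely only finitely many couplings are non-zero, so
$\|H_n\|\to0$ and $\mu_n$ tends to the point mass at $0$. What the truncation
step of \cite{ES} uses is that
$\sum_Jc_J^2\E[\alpha_J^2\one_{|\alpha_J|>K}]\to0$ as $K\to\infty$, uniformly in
$n$. This implies \eqref{eq:L}.

(b) There part (iii) is stated with $\lambda=\lim p_n/\sqrt n$. The parameter
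that enters the proof is the mean overlap of two hyperedges, $\lim p_n^2/n$, and
this is how the result is quoted in \cite{FTW}.
\end{remark}

\section{Moment Method}\label{sec:moments}

Let $\Pi_m$ be the set of partitions of $\{1,\dots,2m\}$ into pairs. Two pairs
$\{a,c\}$ and $\{b,d\}$ \emph{cross} if $a<b<c<d$, and $\kappa(\pi)$ is the number
of crossings of $\pi\in\Pi_m$. For $0\le q\le1$ the odd moments of $\gamma_q$
vanish and, with $0^0=1$,
\begin{equation}\label{eq:qmom}
\int x^{2m}\,d\gamma_q(x)=\sum_{\pi\in\Pi_m}q^{\kappa(\pi)}.
\end{equation}
For $q=1$ and $q=0$ these are the familiar counts of all pairings and of
non-crossing pairings; for $0<q<1$ see \cite[Section 3]{ISV}. Being normal or
compactly supported, $\gamma_q$ is determined by its moments.

The following standard lemma, proved in the appendix, reduces everything to
Gaussian couplings.

\begin{lemma}[Replacement]\label{lem:swap}
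Let $G_n:=\sum_Jc_Jg_J\sigma_J$ with independent standard normal $g_J$. Then
$\E\tau(e^{itH_n})-\E\tau(e^{itG_n})\to0$ for every $t\in\mathbb R$.
\end{lemma}

A \emph{string} is a matrix
$W=\omega\,\sigma^{(a_1)}\otimes\dots\otimes\sigma^{(a_n)}$ with
$a_i\in\{0,1,2,3\}$ and $\omega^4=1$. Its support is $\supp W:=\{i:a_i\ne0\}$, and
its \emph{weight} $|W|$ is the size of the support. Products of strings are
strings. Any two strings satisfy $UW=\eps(U,W)WU$, where the sign $\eps(U,W)$ has
a factor $-1$ for each site of $\supp U\cap\supp W$ at which their Pauli matrices
differ. This sign is symmetric, and it is multiplicative in each argument.

Let $S$ be the random string that equals $\sigma_J$ with probability $c_J^2$. Its
support is a uniformly chosen hyperedge, whose sites carry independent uniformly
chosen Pauli matrices. We write $S',S_1,S_2,\dots$ for independent copies of $S$.
Define a deterministic function on strings by
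\[
\phi(W):=\E\eps(S',W).
\]
Clearly $\phi(1)=1$ and $\phi(-W)=\phi(W)$. Since $S^2=1$, we have
$\E[SWS]=\phi(W)W$ for every fixed string $W$.

\begin{prop}\label{prop:crit}
Suppose that $q_n\in[-1,1]$ and $\delta_n\ge0$ satisfy
\begin{equation}\label{eq:crit}
\E\bigl|\phi(SW)-q_n\phi(W)\bigr|\le\delta_n\qquad\text{for every fixed string }W.
\end{equation}
If $\delta_n\to0$ and $q_n\to q\in[0,1]$, then $\mu_n$ converges weakly to
$\gamma_q$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:swap} and L\'evy's continuity theorem we may replace $H_n$ by
$G_n$, and it then suffices to prove convergence of moments. The odd moments
vanish by symmetry. Number the pairs of $\pi\in\Pi_m$ in the order of their first
elements, and let $\pi(j)$ be the number of the pair containing $j$. Wick's
formula gives exactly
\[
\E\tau(G_n^{2m})=\sum_{\pi\in\Pi_m}T_\pi,\qquad
T_\pi:=\E\tau\bigl(S_{\pi(1)}\cdots S_{\pi(2m)}\bigr).
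\]
In view of \eqref{eq:qmom}, it is enough to show that
\begin{equation}\label{eq:T}
\bigl|T_\pi-q_n^{\kappa(\pi)}\bigr|\le\kappa(\pi)\,\delta_n.
\end{equation}

Applying \eqref{eq:crit} conditionally on $W=S_2\cdots S_d$, we obtain by
induction on $d\ge0$ that
\begin{equation}\label{eq:d}
\E\bigl|\phi(S_1\cdots S_d)-q_n^d\bigr|\le d\,\delta_n.
\end{equation}
The product in $T_\pi$ has the form $S_1AS_1B$, where $A$ and $B$ are words in
$S_2,\dots,S_m$. Let $\pi'$ be $\pi$ with its first pair deleted. Averaging over
$S_1$ gives
\[
T_\pi=\E\bigl[\phi(A)\,\tau(AB)\bigr],\qquad\text{while}\qquad
T_{\pi'}=\E\tau(AB).
\]
An $S_r$ that occurs twice in $A$ cancels up to a sign, and $S_r$ occurs exactly
once in $A$ if and only if the $r$-th pair crosses the first. So, up to a sign,
$A$ is a product of $d=\kappa(\pi)-\kappa(\pi')$ independent copies of $S$. Since
$|\tau(AB)|\le1$, \eqref{eq:d} yields $|T_\pi-q_n^dT_{\pi'}|\le d\,\delta_n$. Now
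\eqref{eq:T} follows by induction on $m$, starting from $T_\emptyset=1$.
\end{proof}

\section{Hypergraphs}\label{sec:hyper}

It remains to check \eqref{eq:crit}. For hypergraphs of small degree this is
immediate.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
For each $J$ and each string $W$ we have
$\phi(\sigma_JW)-\phi(W)=\E[(\eps(S',\sigma_J)-1)\,\eps(S',W)]$. The integrand
vanishes unless the supports of $S'$ and $\sigma_J$ meet, which has probability
at most $D_n/|\Gamma_n|$. Thus Proposition \ref{prop:crit} applies with $q_n=1$
and $\delta_n=2D_n/|\Gamma_n|$.
\end{proof}

Now consider the $p$-spin glass, where $e:=\supp S$ is a uniformly chosen set of
size $p$. For $0\le v\le n$ put
\[
Z_v:=|e\cap\{1,\dots,v\}|,\qquad f(v):=\E\bigl[(-1/3)^{Z_v}\bigr],\qquad q_n:=f(p).
\]
Given $e$, the sites of $e\cap\supp W$ contribute independent signs to
$\eps(S,W)$, each with mean $\frac13-\frac23=-\frac13$. Therefore
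$\phi(W)=f(|W|)$. In particular $\phi(\sigma_J)=q_n$ for all $J$.

\begin{lemma}\label{lem:key}
For all $1\le p\le n$ and every fixed string $W$, the random variable $\phi(SW)$
has mean $q_n\phi(W)$ and standard deviation at most $8/\sqrt n$.
\end{lemma}

\begin{proof}
For the mean, average over $S$ first:
\[
\E\phi(SW)=\E\bigl[\eps(S',S)\,\eps(S',W)\bigr]
=\E\bigl[\phi(S')\,\eps(S',W)\bigr]=q_n\phi(W).
\]
For the standard deviation, denoted by $\sd$, write $\phi(SW)=f(V)$ with
$V:=|SW|$.

\emph{The function $f$ varies slowly.} Let $1\le v\le n$. Since
$Z_{v-1}=Z_v-\one_{v\in e}$, and since the sites $1,\dots,v$ play symmetric roles,
\[
f(v)-f(v-1)=4\E\bigl[\one_{v\in e}(-1/3)^{Z_v}\bigr]
=\frac4v\E\bigl[Z_v(-1/3)^{Z_v}\bigr].
\]
We have $z3^{-z}\le\frac13$ for all integers $z\ge0$, and $|f|\le1$. Hence
\begin{equation}\label{eq:lip}
|vf(v)-(v-1)f(v-1)|\le v\,|f(v)-f(v-1)|+|f(v-1)|\le\tfrac73.
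\end{equation}

\emph{The weight $V$ is concentrated.} Let $w:=|W|$. Then
$V=p+w-\sum_{i\in\supp W}\zeta_i$, where $\zeta_i=0$ if $i\notin e$, $\zeta_i=2$ if
$S$ and $W$ carry the same Pauli matrix at $i$, and $\zeta_i=1$ otherwise. For
distinct $i,j\in\supp W$,
\[
\E\zeta_i=\frac{4p}{3n},\qquad \E\zeta_i^2=\frac{2p}n,\qquad
\E[\zeta_i\zeta_j]=\frac{16}9\,\frac{p(p-1)}{n(n-1)}\le\E\zeta_i\,\E\zeta_j,
\]
so $\Var V\le2pw/n$. As $pw/n\le\min(p,w)\le(p+w)/2$, the mean of $V$ satisfies
\[
M:=\E V=p+w-\frac{4pw}{3n}\ge\frac{p+w}3\ge\frac23\sqrt{pw}.
\]
Thus $M>0$ and $\sd(V)\le3M/\sqrt{2n}$.

To combine the two facts, write $Mf(V)=Vf(V)-(V-M)f(V)$. The variance of a random
variable is half the mean square difference of two independent copies, so
\eqref{eq:lip} gives $\sd(Vf(V))\le\frac73\sd(V)$. The term $(V-M)f(V)$ has $L^2$
norm at most $\sd(V)$. By the triangle inequality,
\[
\sd(f(V))\le\frac{10}3\,\frac{\sd(V)}M\le\frac{10}{\sqrt{2n}}\le\frac8{\sqrt n}.
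\qedhere
\]
\end{proof}

So far $p$ was arbitrary. The scale $\sqrt n$ appears only in the limit of the
number $q_n$, a routine computation that is carried out in the appendix.

\begin{lemma}\label{lem:q}
If $p_n^2/n\to\lambda\in[0,\infty]$, then $q_n\to e^{-4\lambda/3}$, where
$e^{-\infty}=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:key} and the Cauchy--Schwarz inequality, \eqref{eq:crit} holds
with $\delta_n=8/\sqrt n$. By Lemma \ref{lem:q}, $q_n$ tends to $1$, $0$ and
$e^{-4\lambda/3}$ in cases (i), (ii) and (iii) respectively. Apply Proposition
\ref{prop:crit}.
\end{proof}

\begin{remark}
For Gaussian couplings, \eqref{eq:T} also gives an error bound for the
$Q$-Hermite approximation that is uniform in $1\le p\le n$:
\[
\Bigl|\E\tau(G_n^{2m})-\sum_{\pi\in\Pi_m}q_n^{\kappa(\pi)}\Bigr|
\le(2m-1)!!\binom m2\frac8{\sqrt n}.
\]
\end{remark}

\section*{Appendix: Proofs of two standard lemmas}

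\begin{proof}[Proof of Lemma \ref{lem:swap}]
For a Hermitian matrix $A$ and real $x$ put $U_t(x):=e^{it(A+x\sigma_J)}$.
Duhamel's formula
\[
U_t'(x)=it\int_0^1U_{st}(x)\,\sigma_J\,U_{(1-s)t}(x)\,ds
\]
and Leibniz's rule give $\|U_t^{(k)}(x)\|\le|t|^k$ by induction on $k$. Hence
$\tau(U_t(x))$ differs from its second order Taylor polynomial at $x=0$ by at most
$r(x):=\min(|tx|^3,|tx|^2)$, whatever $A$ is.

Take the $g_J$ independent of the $\alpha_J$, and replace $\alpha_J$ by $g_J$ for
one $J$ at a time. At each step condition on the sum $A$ of all other terms. The
Taylor polynomials at $x=c_J\alpha_J$ and $x=c_Jg_J$ have equal expectations,
because the first two moments agree. So for every $\eta>0$,
\[
\bigl|\E\tau(e^{itH_n})-\E\tau(e^{itG_n})\bigr|
\le\sum_J\E\bigl[r(c_J\alpha_J)+r(c_Jg_J)\bigr]
\le|t|^3\eta+t^2L_n(\eta)+2|t|^3\max_Jc_J.
\]
Here we split according to whether $|c_J\alpha_J|\le\eta$, and used
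$\sum_Jc_J^2=1$ and $\E|g_J|^3\le2$. The same splitting shows that
$c_J^2\le\eta^2+L_n(\eta)$ for all $J$. By \eqref{eq:L}, the upper limit of the
right hand side is at most $3|t|^3\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:q}]
Write $p=p_n$, $Z=Z_p$ and $\lambda_n:=\E Z=p^2/n$. By the binomial theorem,
\[
q_n=\sum_{j=0}^p\Bigl(-\frac43\Bigr)^j\E\binom Zj,\qquad
\E\binom Zj=\binom pj\prod_{l=0}^{j-1}\frac{p-l}{n-l}\le\frac{\lambda_n^j}{j!}.
\]
If $\lambda<\infty$, then $\E\binom Zj\to\lambda^j/j!$ for each $j\geq1$. For
$\lambda=0$ this follows from the inequality, and for $\lambda>0$ from the product
formula, since then $p\to\infty$. Dominated convergence gives
$q_n\to e^{-4\lambda/3}$.

The indicators $\one_{i\in e}$ have non-positive covariances, so
$\Var Z\le\lambda_n$. If $\lambda=\infty$, Chebyshev's inequality therefore gives
\[
|q_n|\le\E3^{-Z}\le\Prob(Z\le\lambda_n/2)+3^{-\lambda_n/2}
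\le\frac4{\lambda_n}+3^{-\lambda_n/2}\longrightarrow0.\qedhere
\]
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BKNPW} A.~S. Bandeira, D.~Kunisky, P.~Nizi\'c-Nikolac, L.~Pesenti and
R.~Wang. Convergence of Kikuchi matrices to $\Gamma$-independent and $q$-Gaussian
limits. arXiv:2610.02008, 2026.

\bibitem{BKM} A.~Basu, P.~K. Kothari and S.~Midha. Sharp bounds on ground state
energy of the SYK model. arXiv:2607.27185, 2026.

\bibitem{BNS} M.~Berkooz, P.~Narayan and J.~Sim\'on. Chord diagrams, exact
correlators in spin glasses and black hole bulk reconstruction.
arXiv:1806.04380, 2018.

\bibitem{COY} G.~C\'ebron, P.~Oliveira Santos and P.~Youssef. Graphon-theoretic
approach to central limit theorems for $\epsilon$-independence.
arXiv:2411.13062, 2024.

\bibitem{Ch} S.~Chatterjee. A generalization of the Lindeberg principle.
\emph{Ann. Probab.} 34 (2006), 2061--2076.

\bibitem{CDBBT} C.-F. Chen, A.~M. Dalzell, M.~Berta, F.~G.~S.~L. Brand\~ao and
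J.~A. Tropp. Sparse random Hamiltonians are quantumly easy.
arXiv:2302.03394, 2023.

\bibitem{CGW} F.~R.~K. Chung, R.~L. Graham and R.~M. Wilson. Quasi-random graphs.
\emph{Combinatorica} 9 (1989), 345--362.

\bibitem{ES} L.~Erd\H{o}s and D.~Schr\"oder. Phase transition in the density of
states of quantum spin glasses. \emph{Math. Phys. Anal. Geom.} 17 (2014),
441--464. arXiv:1407.1552.

\bibitem{FTW} R.~Feng, G.~Tian and D.~Wei. Spectrum of SYK model.
arXiv:1801.10073, 2018.

\bibitem{GV} A.~M. Garc\'ia-Garc\'ia and J.~J.~M. Verbaarschot. Analytical spectral
density of the Sachdev-Ye-Kitaev model at finite $N$. \emph{Phys. Rev. D} 96
(2017), 066012.

\bibitem{ISV} M.~E.~H. Ismail, D.~Stanton and G.~Viennot. The combinatorics of
$q$-Hermite polynomials and the Askey--Wilson integral. \emph{European J. Combin.}
8 (1987), 379--392.

\bibitem{KLW} J.~P. Keating, N.~Linden and H.~J. Wells. Random matrices and quantum
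spin chains. arXiv:1403.1114, 2014.

\bibitem{Sp} R.~Speicher. A non-commutative central limit theorem.
\emph{Math. Z.} 209 (1992), 55--66.

\end{thebibliography}}
\end{document}
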